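\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\nf}{\mathfrak{nf}}
\newcommand{\gs}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title[Powers in geometric presentations of surface groups]{Word length formulae and normal forms of powers for all geometric presentations of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study powers in the surface group $\pi_1(\Sigma_g)$, $g\geq 2$, for an arbitrary geometric presentation and an arbitrary order of the generators. For every nontrivial element $x$, the length-lexicographical normal forms satisfy
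$$\nf(x^k)=\overline{LW^{k-k_0}R}\qquad(k\geq k_0),$$
where $k_0=4$ in general, $k_0=3$ for minimal geometric presentations, and $k_0=2$ for the canonical presentation. All three constants are optimal. Moreover, the word length $|x^k|$ is strictly increasing and exceeds $|x|+(k-1)\tau(x)$ by at most $2$, where $\tau$ is the stable word length. Among minimal geometric presentations, this error vanishes identically only for the symmetric one. This answers a question of Wang, Zhang and Zhao.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Exact information on word length is available for a number of groups with negatively curved presentations. For example, Kapovich \cite{Ka97} studied the possible translation numbers in small cancellation groups; Erlandsson \cite{Er19} expressed word length in a surface group as an intersection number; Wang, Zhang and Zhao \cite{WZZ25} described the normal forms of powers for one presentation of a surface group; and Wang and Zhang \cite{WZ26} used the same technique to bound conjugator lengths in that presentation. In this paper, we extend the main theorem of \cite{WZZ25} to all geometric presentations and all orders, with optimal constants.

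\subsection{Motivation}
Let $G=\pi_1(\Sigma_g)$, where $\Sigma_g$ is the closed orientable surface of genus $g\geq2$. A finite presentation $P$ of $G$ with generating set $\gs$ is \emph{geometric} if its Cayley $2$-complex is a plane. We always assume that the letters of $\gs^\pm$ represent distinct nontrivial elements. We call $P$ \emph{even} if all relators have even length, and \emph{minimal} if $\#\gs=2g$. A minimal geometric presentation has one relator, of length $4g$, so it is even. Two examples are the \emph{canonical} and the \emph{symmetric} presentations
$$\Big\langle a_1,\dots,a_{2g}\ \Big|\ \prod_{i=1}^g[a_{2i-1},a_{2i}]\Big\rangle,\qquad \big\langle c_1,\dots,c_{2g}\mid c_1\cdots c_{2g}c_1^{-1}\cdots c_{2g}^{-1}\big\rangle,$$
where $[a,b]=aba^{-1}b^{-1}$. We write $|x|$ for word length and $\tau(x)=\lim |x^k|/k$. Given a total order on $\gs^\pm$, the \emph{normal form} $\nf(x)$ is the lexicographically least among the shortest words representing $x$.

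For the symmetric presentation with one particular order, \cite[Theorem 1.1]{WZZ25} states that $\nf(x^k)=\overline{LW^{k-2}R}$ for $x\neq1$ and $k\geq2$. For that presentation, \cite[Theorem 1.2]{WZZ25} gives $|x^2|>|x|$ and, as in a free group,
\begin{equation}\label{eq free}
|x^k|=(k-1)(|x^2|-|x|)+|x|\quad(k\geq1),\qquad \tau(x)=|x^2|-|x|.
\end{equation}
For other minimal geometric presentations, the length formulae are obtained there after replacing $x$ by a power $x^t$, with $t=2g$ in the canonical case. Question 1.4 of \cite{WZZ25} asks whether they hold for $x$ itself, for the canonical presentation or for all minimal geometric presentations.

\subsection{Normal forms and word length formulae for power elements}
Our main result is the following.

\begin{thm}\label{main nf}
Let $P$ be a geometric presentation of $G$, with any total order on $\gs^\pm$. For every $1\neq x\in G$ there are words $\overline L,\overline W,\overline R$ such that
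\begin{equation}\label{eq nf}
\nf(x^k)=\overline{LW^{k-k_0}R}\qquad\text{for all }k\geq k_0,
\end{equation}
where
\begin{enumerate}
\item $k_0=4$ in general;
\item $k_0=3$ if $P$ is even, and in particular if $P$ is minimal;
\item $k_0=2$ if $P$ is canonical or symmetric.
\end{enumerate}
In every genus, these constants are optimal for geometric presentations, for minimal geometric presentations, and for the canonical presentation, respectively.
\end{thm}

To measure the failure of Eq.~(\ref{eq free}), put
$$\eps_k=\eps_k(x):=|x^k|-|x|-(k-1)\tau(x).$$
The next theorem lists all the possibilities.

\begin{thm}\label{main length}
Let $P$ be a geometric presentation of $G$ and let $1\neq x\in G$.
\begin{enumerate}
\item $|x^{k+1}|>|x^k|$ for all $k\geq0$.
\item $\eps_k=\eps_3$ for all $k\geq3$, so that $\tau(x)=|x^4|-|x^3|$, and
$$(\eps_2,\eps_3)\in\{(0,0),\ (1,1),\ (1,2),\ (2,2)\}.$$
\item If $P$ is even, then $\eps_2=\eps_3\in\{0,2\}$. In particular,
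$$|x^k|=(k-2)(|x^3|-|x^2|)+|x^2|\quad(k\geq2),\qquad \tau(x)=|x^3|-|x^2|.$$
\end{enumerate}
In every genus, each of the four pairs in (2) occurs for some $P$ and $x$.
\end{thm}

Some hypothesis on the generators is needed: adding $a_1^2$ to the canonical generators gives $|a_1^k|=\lceil k/2\rceil$.

\subsection{Minimal geometric presentations}
In the minimal case, the best constants can be read from the relator $s_1\cdots s_{4g}$. It contains each letter of $\gs^\pm$ exactly once, so
$$\theta(s_i):=s_{i+2g}^{-1}\qquad(i\in\Z/4g\Z)$$
defines a permutation of $\gs^\pm$.

\begin{thm}\label{main minimal}
Let $P$ be a minimal geometric presentation of $G$.
\begin{enumerate}
\item Eq.~(\ref{eq free}) holds for all $x\neq1$ if and only if $\theta$ is the identity, that is, $P$ is the symmetric presentation up to renaming and inverting generators.
\item Eq.~(\ref{eq nf}) holds with $k_0=2$ for all $x\neq1$ and all orders if and only if no two consecutive letters $s_i,s_{i+1}$ lie in the same cycle of $\theta$.
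\end{enumerate}
\end{thm}

This answers \cite[Question 1.4]{WZZ25} completely. The inequality $|x^2|>|x|$ always holds, while both formulae in Eq.~(\ref{eq free}) fail for every minimal geometric presentation other than the symmetric one. Example \ref{ex canonical} gives an explicit counterexample for the canonical presentation.

\subsection{Methods and related work}
We count walls in the Cayley graph, in place of the rewriting used in \cite{WZZ25}. The walls and the distance formula in Lemma \ref{lem distance} are known. They are the alternating cuts of Chepoi, Deza and Grishukhin \cite{CDG97} and of Chepoi, Dragan and Vax\`es \cite{CDV06}, and they correspond to the curves of Erlandsson \cite{Er19}, whose work already implies that $\tau(x)$ is an integer. We include short proofs of what we need. Lemma \ref{lem thin} is a variant of known results on bigons in tessellations \cite{BP06,Ke11}. Lemma \ref{lem chord} is a cut-and-paste argument in the manner of Hedlund \cite{He32}, and the three types of walls in Lemma \ref{lem types} are modelled on the theory of CAT(0) cube complexes \cite{Ha07,KS16}. The new steps are the sharp bounds on peripheral walls and the passage from lengths to normal forms.

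\subsection{Organization of the paper}
Section \ref{sect pre} collects facts on geodesics and walls. Section \ref{sect length} treats word lengths, and Section \ref{sect nf} treats normal forms. In Section \ref{sect minimal}, we prove Theorem \ref{main minimal} and Theorem \ref{main nf}(3). Finally, Section \ref{sect examples} gives the examples which prove the optimality statements.

\section{Preliminaries}\label{sect pre}

\subsection{Basic definitions}
Fix a geometric presentation $P$. Its Cayley graph $\Gamma$ is a simple plane graph, with metric $d$ and base vertex $o=1$. The quotient of the plane by $G$ is $\Sigma_g$, so $G$ acts freely and preserves orientation. If $P$ is even, then $\Gamma$ is bipartite. All vertices have degree $\delta=2\#\gs\geq4g$, with equality exactly when $P$ is minimal. Hence
\begin{equation}\label{eq degree}
\delta\geq10,\qquad\text{or}\qquad \delta=8\text{ and $P$ is even}.
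\end{equation}
A set of vertices is \emph{convex} if it contains every geodesic between two of its points. The \emph{normal path} from $u$ to $v$ is the geodesic labelled $\nf(u^{-1}v)$. Subpaths of normal paths are normal.

\subsection{Some facts on geodesics}

\begin{lem}\label{lem thin}
A simple cycle in $\Gamma$ formed by at most three geodesics has no vertex in its interior.
\end{lem}
\begin{proof}
Suppose there are $v\geq1$ interior vertices, with $e$ edges among them and $B$ edges joining them to the cycle. Partition the vertices of the cycle into three nonempty geodesic subpaths. In the graph formed by the cycle and these $e+B$ edges, contract each subpath to a point and merge parallel edges. The result is a simple planar graph with $v+3$ vertices and $e+B'+3$ edges, where $B'\leq3v$. Euler's formula gives $e+B'\leq3v$.

A vertex has at most three neighbours on a geodesic, and at most two if $P$ is even. So $B\leq3B'$, respectively $B\leq 2B'$. Thus $\delta v=2e+B$ is at most $9v$, respectively $6v$, contradicting Eq.~(\ref{eq degree}).
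\end{proof}

\begin{cor}\label{cor two}
For any $u,v$ and $n$, at most two vertices at distance $n$ from $u$ lie on geodesics from $u$ to $v$.
\end{cor}
\begin{proof}
Suppose $w_1,w_2,w_3$ are three such vertices. The normal paths from $u$ to the $w_i$ form a tree, and so do those from $v$. The two trees meet only in the $w_i$. Their union therefore contains a theta graph whose three arcs pass through $w_1,w_2,w_3$, and any two of these arcs form a cycle made of two geodesics. One of the three cycles encloses the remaining $w_i$, contradicting Lemma \ref{lem thin}.
\end{proof}

\subsection{Walls}
Let $\Gamma^*$ be the dual graph, whose vertices are the faces of $\Gamma$. Consider a path in $\Gamma^*$ without backtracking, which crosses edges $e_i$ of $\Gamma$ and passes through the face $F_i$ between $e_i$ and $e_{i+1}$. The rest of $\partial F_i$ consists of a left arc and a right arc, possibly of length $0$. The \emph{bend} at $F_i$ is the length of the left arc minus that of the right arc. The left arcs concatenate to a path in $\Gamma$, and so do the right arcs. We call these two paths the \emph{banks}.

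\begin{defn}[Wall]
A \emph{wall} is a bi-infinite such path, together with signs $\sigma_i\in\{\pm\frac12\}$ on the $e_i$, such that the bend at $F_i$ equals $\sigma_{i+1}-\sigma_i$ for all $i$. Walls are taken up to shifting and reversing the parametrization.
\end{defn}

A wall crosses an even face between opposite sides and keeps its sign. In an odd face it changes its sign and has bend $\pm1$. So an edge and a sign determine a unique wall, and $G$ permutes the walls. The total bend along any segment of a wall lies in $[-1,1]$. In particular, a wall turning around a vertex crosses at most two consecutive edges at that vertex, and only one if $P$ is even.

\begin{lem}\label{lem forest}
Every wall is an embedded line in $\Gamma^*$, and the union of at most four walls is a forest. In particular, the intersection of two walls is connected, and at most four walls which meet pairwise have a common face.
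\end{lem}
\begin{proof}
Let $C$ be a simple cycle in $\Gamma^*$ made of $c\geq1$ segments of walls. We first show that $c\geq5$. The part $K$ of $\Gamma$ inside $C$ is a connected plane graph, with $v\geq1$ vertices, $e$ edges and an outer boundary walk of length $p\geq0$. It has $e-v+1$ bounded faces, so $2e\geq p+3(e-v+1)$. Hence the number of edges crossed by $C$ is
$$B=\delta v-2e\geq(\delta-6)v+6+2p.$$
Group these edges by the outer corner of $K$ at which they start, and cut the groups at the $c$ ends of the segments. We get at most $p+c$ pieces, and in each piece a wall turns around one vertex. So $B\leq2(p+c)$, and $B\leq p+c$ if $P$ is even. By Eq.~(\ref{eq degree}), $c\geq5$.

Taking $c=1$ shows that walls are embedded. Now let $n\leq4$, suppose that $n-1$ walls form a forest, and suppose that adding a wall $\ell$ creates a cycle. Then $\ell$ meets some component $T$ of the forest in a disconnected set, so some arc of $\ell$ has only its ends in $T$. The arc of $T$ joining these ends meets each of the $n-1$ walls in a connected set. The two arcs form a simple cycle with $c\leq n$, a contradiction. The last assertion is the Helly property for subtrees of a tree.
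\end{proof}

Thus each wall divides the vertices of $\Gamma$ into two \emph{half-spaces}, and each edge is crossed by exactly two walls. If $P$ is even, these two walls have the same underlying line. Two half-spaces $H,H'$ \emph{cross} if each of $H$ and its complement meets each of $H'$ and its complement. In that case their walls meet.

\begin{lem}\label{lem distance}
The banks of a wall are geodesics. A path is a geodesic if and only if it crosses no wall twice. Hence half-spaces are convex, and $2d(u,v)$ is the number of walls separating $u$ from $v$.
\end{lem}
\begin{proof}
A path of length $n$ makes $2n$ crossings, so a path crossing no wall twice is a geodesic.

Suppose a wall $\lambda$ crosses the left bank of a wall $\ell$ twice, in the faces $F_i$ and $F_j$ with $i\leq j$. Since $\lambda\cap\ell$ is connected, $\lambda$ enters $F_i$ through its left arc, follows $\ell$, and leaves $F_j$ through its left arc. The entry and the exit each lower the bend by at least $2$, compared with $\ell$. This is impossible, because both total bends lie in $[-1,1]$. So the banks are geodesics.

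Finally, suppose a geodesic crosses $\ell$ along $u'u$, and next along $vv'$. Then $d(u',v')=d(u,v)+2$. But $u,v$ lie on one bank and $u',v'$ on the other, so these distances differ by a total bend, which is at most $1$.
\end{proof}

\section{Proof of Theorem \ref{main length}}\label{sect length}

Fix $1\neq x\in G$ and write $\tau=\tau(x)$. The quotient of the plane by $\langle x\rangle$ is an annulus. We will use that an essential simple closed curve in an annulus has winding number $\pm1$.

\subsection{Three types of walls}

\begin{lem}\label{lem chord}
Let $v$ be a vertex.
\begin{enumerate}
\item Given an $x$-invariant set of walls, let $f(k)$ be the number of them separating $v$ from $x^kv$. Then $f$ is concave and nondecreasing on $k\geq0$.
\item For $k\geq1$, every geodesic from $v$ to $x^kv$ has a subpath from some vertex $q$ to $xq$.
\end{enumerate}
\end{lem}
\begin{proof}
Write such a geodesic as $\eta_1\eta_2\eta_3$, where $\eta_2$ is a shortest nontrivial subpath with both ends in one $\langle x\rangle$-orbit. Then $\eta_2$ projects to an essential simple closed curve, so it runs from some $q$ to $x^eq$ with $e=\pm1$. \emph{Deleting} $\eta_2$ gives the path $\eta_1\cdot x^{-e}\eta_3$ from $v$ to $x^{k-e}v$. Doubling it gives the path $\eta_1\eta_2\cdot x^e(\eta_2\eta_3)$ from $v$ to $x^{k+e}v$. Together these paths cross the given walls $2f(k)$ times. So $f(k-1)+f(k+1)\leq2f(k)$.

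A nonnegative concave sequence is nondecreasing. If $e=-1$, deletion would give $d(v,x^{k+1}v)<d(v,x^kv)$, contradicting (1) for the set of all walls.
\end{proof}

For a half-space $H$ and a vertex $v$, put $A(H,v):=\{j\in\Z\mid x^jv\in H\}$.

\begin{lem}\label{lem types}
Every wall $\ell$ is of exactly one of the following types.
\begin{enumerate}
\item \emph{Invariant}: $x$ preserves both half-spaces of $\ell$.
\item \emph{Transverse}: for one half-space $H$ of $\ell$, called \emph{positive}, every $A(H,v)$ has the form $[j,\infty)$.
\item \emph{Peripheral}: for one half-space $H$ of $\ell$, called \emph{outer}, every $A(H,v)$ is a finite interval, possibly empty.
\end{enumerate}
The first case occurs if and only if the orbit $\langle x\rangle\ell$ is finite.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem chord}(1) to $\langle x\rangle\ell$. If this orbit is finite, some $x^N$ with $N\geq1$ preserves all its half-spaces. Then $f(N)=0$, so $f(1)=0$ for every $v$, and $\ell$ is invariant. The converse is clear.

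Suppose the orbit is infinite, and let $A=A(H,v)$. Then $f(k)=\#(A\triangle(A+k))$. Since $f(1)$ is finite, we may choose $H$ so that $A$ is finite or differs from $[0,\infty)$ by a finite set. This alternative does not depend on $v$, since only finitely many walls separate two vertices.

In the second case, $f(k)-k$ is concave and vanishes for $k=0$ and for all large $k$. So $f(1)=1$ and $A$ is a half-line. In the first case, suppose $A$ is nonempty, with diameter $D$. The function $\#(A\cap(A+k))=\#A-f(k)/2$ is convex, and takes the values $1$ at $D$ and $0$ at $D+1$. Its value $\#A$ at $0$ is therefore at least $D+1$, so $A$ is an interval.
\end{proof}

Index the $\langle x\rangle$-orbits of peripheral walls by $i$, and let $m_i(v)=\#A(H,v)$, where $H$ is the outer half-space of a wall in the $i$-th orbit. This orbit has $2\min\{k,m_i(v)\}$ walls separating $v$ from $x^kv$, and each transverse orbit has $k$ such walls. By Lemma \ref{lem distance}, there are therefore $2\tau$ transverse orbits, and
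\begin{equation}\label{eq key}
d(v,x^kv)=k\tau+\sum_i\min\{k,m_i(v)\}\qquad(k\geq0).
\end{equation}
Taking $k=1$ shows that the sum has finitely many nonzero terms and that $\tau$ is an integer. It also shows that $d(v,xv)\geq\tau$, with equality exactly when $v$ lies in no outer half-space. Since the orbit of $v$ is unbounded, $\tau\geq1$.

\subsection{Bounds on peripheral walls}

\begin{lem}\label{lem translates}
If $\ell$ is not invariant, then $\ell,x\ell,x^2\ell,x^3\ell$ do not meet pairwise. If moreover $P$ is even, then $\ell,x\ell,x^2\ell$ do not meet pairwise. Consequently $m_i(v)\leq3$, and $m_i(v)\leq2$ if $P$ is even.
\end{lem}
\begin{proof}
Suppose $m\in\{3,4\}$ consecutive translates meet pairwise. By Lemma \ref{lem forest}, $\ell$ passes through $F,xF,\dots,x^{m-1}F$ for some face $F$. The interval $J=\ell\cap x^{-1}\ell$ contains $F,\dots,x^{m-2}F$, so it contains an edge. If $P$ is even, then $\ell$ and $x^{-1}\ell$ have the same line, and $\ell$ is invariant.

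Now let $m=4$. The element $x$ maps $J$ isometrically into the line $\ell$. This map is not a reflection, since $x^2F\neq F$, so it is a translation. Hence the faces in the segment $(F,xF]$ of $\ell$ are interior to $J$. If one of them is odd, then $\ell$ and $x^{-1}\ell$ have the same nonzero bend there. This determines their signs, so $\ell=x^{-1}\ell$. If all of them are even, the translates of $[F,xF]$ form an $x$-invariant path which crosses only even faces, each between opposite sides, and $\ell$ must follow this path. In both cases $\ell$ is invariant.

Finally, if $H$ is outer and $\#A(H,v)=m$, then $H,xH,\dots,x^{m-1}H$ cross pairwise, as one sees on the orbit of $v$.
\end{proof}

\begin{prop}\label{prop two}
For every vertex $v$, at most two peripheral walls have both $v$ and $xv$ in their outer half-space. That is, $\sum_i\max\{m_i(v)-1,0\}\leq2$.
\end{prop}
\begin{proof}
Let $\B$ be the set of these walls, and suppose it is nonempty. It suffices to find disjoint walls $\lambda,\lambda'$ which both meet every wall in $\B$. Indeed, for $\ell,\ell'\in\B$, the union $\lambda\cup\lambda'\cup\ell\cup\ell'$ is then a tree, so $\ell'$ contains the shortest arc of $\ell$ joining $\lambda$ to $\lambda'$. Thus all walls in $\B$ cross one edge, and $\#\B\leq2$.

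Attach to each peripheral wall the interval $A(H,v)$ of its outer half-space. If two such intervals intersect and neither contains the other, the half-spaces cross, so the walls meet.

Case (1). Some $\ell\in\B$ has an interval of size $3$. Take for $\lambda,\lambda'$ its translates with intervals $[-2,0]$ and $[1,3]$. They are disjoint by Lemma \ref{lem translates}. Every wall in $\B$ has interval $[0,1]$, $[-1,1]$ or $[0,2]$, so it meets both.

Case (2). Every wall in $\B$ has interval $[0,1]$. Then each wall in $x^{\pm1}\B$ meets each wall in $\B$. If some wall in $x^{-1}\B$ misses some wall in $x\B$, take these two. Otherwise each wall in $x^2\B$ meets each wall in $\B$. We then take $x^{-1}\ell$ and $x^2\ell$ for any $\ell\in\B$, which are disjoint by Lemma \ref{lem translates}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main length}}]
Item (1) follows from Eq.~(\ref{eq key}) and $\tau\geq1$. The same equation gives
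$$\eps_k=\sum_{i:\ m_i(o)\geq2}\big(\min\{k,m_i(o)\}-1\big)\qquad(k\geq1).$$
By Proposition \ref{prop two}, the list of values $m_i(o)\geq2$ is empty, $(2)$, $(3)$ or $(2,2)$. These give the four pairs in item (2). If $P$ is even, the value $3$ is excluded by Lemma \ref{lem translates}, and $\eps_3=\#\B$ is even because each line carries two walls. This proves item (3). The examples are in Section \ref{sect examples}.
\end{proof}

By item (2), each of the two formulae in Eq.~(\ref{eq free}) is equivalent to $\eps_2(x)=0$.

\begin{cor}\label{cor cross}
Eq.~(\ref{eq free}) holds for all nontrivial elements if and only if no half-space crosses one of its $G$-translates.
\end{cor}
\begin{proof}
If $\eps_2(x)>0$, then some outer half-space $H$ has $\#A(H,o)\geq2$, and $H$ crosses $xH$. Conversely, suppose $H$ crosses $xH$. Its wall is then neither invariant nor transverse, so we may assume $H$ is outer. Choose $v\in H\cap xH$. Then $\#A(H,v)\geq2$, and Eq.~(\ref{eq key}) gives $\eps_2(v^{-1}xv)>0$.
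\end{proof}

\section{Proof of Theorem \ref{main nf}(1) and (2)}\label{sect nf}

Let $r=\max\{1,\max_i m_i(o)\}$. By Eq.~(\ref{eq key}), $r$ is the least positive integer such that $|x^{k+1}|-|x^k|=\tau$ for all $k\geq r$. We have $r\leq3$, and $r\leq2$ if $P$ is even. If Eq.~(\ref{eq nf}) holds for some $k_0$, it holds for every larger one. Items (1) and (2) of Theorem \ref{main nf} therefore follow from a more precise statement.

\begin{thm}\label{thm precise}
For every order on $\gs^\pm$, Eq.~(\ref{eq nf}) holds with $k_0=r+1$.
\end{thm}

\subsection{The core and its levels}
Call a geodesic from $o$ to $x^ko$ a \emph{$k$-geodesic}, and let $\gamma_k$ be the normal one. Let the \emph{core} $M$ be the set of vertices which lie in no outer half-space and are separated from $o$ by no invariant wall. It is convex and $x$-invariant. A $k$-geodesic crosses no invariant wall, so a vertex $q$ on it lies in $M$ if and only if $d(q,xq)\leq\tau$.

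\begin{lem}\label{lem criterion}
If there is a vertex $q$ such that $\gamma_k$ passes through $q,xq,\dots,x^{k-k_0}q$ in this order for every $k\geq k_0$, then Eq.~(\ref{eq nf}) holds. If Eq.~(\ref{eq nf}) holds, then $\gamma_{k_0}$ meets $M$.
\end{lem}
\begin{proof}
For the first statement, take $\overline L=\nf(q)$, $\overline W=\nf(q^{-1}xq)$ and $\overline R=\nf(q^{-1}x^{k_0})$. For the second, note that $\overline W$ has length $\tau$ and that $x=LWL^{-1}$ in $G$. So the vertex $L$ of $\gamma_{k_0}$ lies in $M$.
\end{proof}

\begin{lem}\label{lem long}
For $k\geq r+1$, every $k$-geodesic has a subpath in $M$, from some $q$ to $xq$, whose deletion leaves a $(k-1)$-geodesic. Hence, for $k\geq r$, every $k$-geodesic has at least $(k-r)\tau$ edges in $M$.
\end{lem}
\begin{proof}
Delete the subpath given by Lemma \ref{lem chord}(2). This shows $d(q,xq)\leq|x^k|-|x^{k-1}|=\tau$. So $q\in M$, equality holds, and the subpath lies in $M$ by convexity. The second statement follows by induction.
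\end{proof}

Write $u\leq v$ if every positive half-space containing $u$ contains $v$. For any $u,v$ we have $v\leq xv$, and $u\leq x^Kv$ for all large $K$. Let $\mu=\sum_im_i(o)$ be the number of peripheral walls with $o$ in their outer half-space, so that $|x^k|=k\tau+\mu$ for $k\geq r$. For $v\in M$, define the \emph{level}
$$h(v):=\tfrac12\big(\mu+N(o,v)-N(v,o)\big),$$
where $N(u,v)$ counts the transverse walls whose positive half-space contains $v$ but not $u$. Then $h(xv)=h(v)+\tau$. For $u,v\in M$, Lemma \ref{lem distance} gives $|h(u)-h(v)|\leq d(u,v)$ and
\begin{equation}\label{eq levels}
\begin{aligned}
d(o,v)&=h(v)&&\text{if }o\leq v,\\
d(u,v)&=h(v)-h(u)&&\text{if }u\leq v,\\
d(v,x^ko)&=k\tau+\mu-h(v)&&\text{if }v\leq x^ko.
\end{aligned}
\end{equation}
The first line, applied to $x^Kv$, shows that $h$ is integer-valued. Let $M_n=h^{-1}(n)$. Every vertex $v$ of a $k$-geodesic satisfies $o\leq v\leq x^ko$. So a $k$-geodesic which is in $M$ at time $n$ is then in $M_n$.

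The core is nonempty by Lemma \ref{lem long}. Each $v\in M_n$ has neighbours in $M_{n\pm1}$, on geodesics to $x^{\pm1}v$. Any finite subset of $M_n$ lies on geodesics from $x^{-K}v$ to $x^Kv$ for large $K$. By Corollary \ref{cor two},
$$1\leq\#M_n\leq2\qquad\text{for all }n\in\Z.$$

If, for some $k\geq r+1$, the first and last vertices in $M$ of a $k$-geodesic are $u$ and $x^kv$, we call $u$ an \emph{entrance} and $v$ an \emph{exit}.

\begin{lem}\label{lem window}
The largest level $\alpha$ of an entrance and the smallest level $\beta$ of an exit exist, and $\alpha\leq\beta+r\tau$. For $k\geq r+1$ and $\alpha\leq n\leq\beta+k\tau$, every $k$-geodesic is in $M_n$ at time $n$.
\end{lem}
\begin{proof}
Let $u$ be an entrance and $v$ an exit, possibly of different geodesics. Take $K\geq r$ with $u\leq x^Kv$. Follow the first geodesic to $u$, then a geodesic to $x^Kv$, and then a translate of the final part of the second geodesic. By Eq.~(\ref{eq levels}), this path has length $K\tau+\mu$, so it is a $K$-geodesic. It has exactly $K\tau+h(v)-h(u)$ edges in $M$. Lemma \ref{lem long} gives $h(u)\leq h(v)+r\tau$, which proves the first statement. The second follows from the convexity of $M$.
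\end{proof}

\subsection{Proof of Theorem \ref{thm precise}}
We find a vertex $q$ as in Lemma \ref{lem criterion}. Throughout, $k\geq r+1$.

\textbf{Case (1). Some level has a single vertex.} By periodicity, $M_n=\{q\}$ for some $n$ with $\alpha\leq n<\alpha+\tau$. For $0\leq j\leq k-r-1$ we have $\alpha\leq n+j\tau\leq\beta+k\tau$. By Lemma \ref{lem window}, every $k$-geodesic passes through $x^jq$ at time $n+j\tau$, as required.

\textbf{Case (2). Every level has two vertices.} The edges between two consecutive levels cover all four vertices, so they contain a perfect matching. Choose these matchings $x$-equivariantly. They split $M$ into two disjoint geodesic lines $T=(t_n)$ and $T'=(t'_n)$, with $M_n=\{t_n,t_n'\}$. The element $x$ preserves each line, since otherwise $T$ would project to a simple closed curve of winding number $2$. So $T$ and $T'$ bound an $x$-invariant strip.

Since $t_0\leq x^Kt'_0$ for large $K$, there is an edge $t_nt'_{n+1}$. Likewise there is an edge $t'_it_{i+1}$. The translates of any edge $t_nt'_{n+1}$ cut the strip into discs, each bounded by two geodesics. By Lemma \ref{lem thin}, the open strip contains no vertex. By planarity,
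\begin{equation}\label{eq rungs}
t_nt'_{n+1}\text{ and }t'_nt_{n+1}\text{ are never both edges.}
\end{equation}
Name the lines so that $o\in T\cup U$, where $U$ is the open half-plane bounded by $T$ which does not contain $T'$. As $U$ is $x$-invariant, all entrances and exits lie on $T$.

\begin{claim}\label{claim close}
$\alpha\leq\beta+1$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim close}]
If $o\in M$, then $\alpha=\beta=0$. Suppose $o\in U$ and $\alpha\geq\beta+2$. There are geodesics $\eta,\eta'$ from $o$ to $t_\alpha,t_\beta$ which lie in $U$ except for their ends. From their last common vertex on, they form a simple cycle with $t_\beta\cdots t_\alpha$. Let $w=t_{\beta+1}$, and let $y\notin M$ be a neighbour of $w$. The edge $wy$ goes into $U$, and hence into the disc bounded by this cycle. By Lemma \ref{lem thin}, $y$ lies on $\eta$ or $\eta'$.

If $d(o,y)=d(o,w)+1$, then $wy$ followed by the rest of $\eta$ or $\eta'$ is a geodesic which leaves $M$ and returns to it. This contradicts convexity. So $d(o,y)$ equals $d(o,w)-1$ or $d(o,w)$, and only the first is possible if $P$ is even. Thus $w$ has at most four neighbours outside $M$, and at most two if $P$ is even. It has at most five neighbours in $M$. This contradicts Eq.~(\ref{eq degree}).
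\end{proof}

Call $n$ \emph{preferred} if $t_nt'_{n+1}$ is an edge whose label is smaller than that of $t_nt_{n+1}$. This depends only on $n$ modulo $\tau$.

Subcase (2.1). No integer is preferred. Then $T$ gives the normal path from $t_i$ to $t_j$ whenever $i\leq j$. So the part of $\gamma_k$ in $M$ lies on $T$, and $q=t_\alpha$ works by Lemma \ref{lem window}.

Subcase (2.2). Some $n$ is preferred. We may assume $\alpha\leq n<\alpha+\tau$, and we put $q=t'_{n+1}$. Let $0\leq j\leq k-2$ and $m=n+j\tau$. By Claim \ref{claim close},
$$m+\tau\leq\alpha-1+k\tau\leq\beta+k\tau.$$
So $\gamma_k$ is in $M$ at times $m$ and $m+1$, and its last vertex in $M$ is some $t_e$ with $e\geq m+\tau$.

If $\gamma_k$ passes through $t'_m$, its next vertex is $t'_{m+1}$ by Eq.~(\ref{eq rungs}). Suppose it passes through $t_m$. By periodicity and Eq.~(\ref{eq rungs}), there is an edge $t'_it_{i+1}$ with $m<i<m+\tau$. Then $t_m\,t'_{m+1}\cdots t'_i\,t_{i+1}\cdots t_e$ is a geodesic. Since $m$ is preferred, the next vertex of $\gamma_k$ is again $t'_{m+1}$. Thus $\gamma_k$ passes through $x^jq$ for $0\leq j\leq k-2$, and in particular for $0\leq j\leq k-r-1$. This completes the proof of Theorem \ref{thm precise}. \qed

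\section{Proofs of Theorem \ref{main minimal} and Theorem \ref{main nf}(3)}\label{sect minimal}

In this section $P$ is minimal, and a \emph{line} means the underlying line of a wall. Each line carries two walls. Distinct lines share no edge, so they meet in at most one face. The $2g$ lines through a face $F$ cut the plane into $4g$ \emph{sectors}. Each sector contains one vertex of $F$, and its vertex set is an intersection of half-spaces.

\subsection{The permutation $\theta$}
An oriented edge labelled $s_i$ is the $i$-th side of one of its two faces. If it enters a half-space $H$, then so does the reverse of the opposite side, whose label is $\theta(s_i)$. Hence the labels of the edges entering $H$ run periodically through a cycle of $\theta$. The group $G$ is transitive on oriented edges with a given label. So two half-spaces are translates exactly when they have the same cycle, and the stabilizer of $H$ contains a nontrivial translation of its line.

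No element of $G$ maps $H$ to its complement, because it would reverse the line and fix a point. So the inverses of the letters in a cycle form a different cycle.

\begin{proof}[\textbf{Proof of Theorem \ref{main minimal}(1)}]
Suppose a half-space crosses one of its translates. Their lines meet in a face, and the sides $s_i,s_j$ of that face which enter the two half-spaces are distinct letters in one cycle. Conversely, let $s_i\neq s_j$ lie in one cycle. The corresponding sides of a face enter half-spaces which are translates of each other, and which are neither equal nor complementary. These half-spaces cross. Now apply Corollary \ref{cor cross}.
\end{proof}

\subsection{Elements with $r=2$}\label{subsect setup}
By Theorem \ref{thm precise}, only elements with $r=2$ matter for Theorem \ref{main minimal}(2). For such an $x$, there is a line $\ell_0$ whose outer half-space $H_0$ has $A(H_0,o)=\{0,1\}$. Put $\ell_j=x^j\ell_0$ and $H_j=x^jH_0$, and let $F=\ell_0\cap\ell_1$. Let $pq$ be the side of $F$ through which $\ell_0$ leaves towards $x^{-1}F$, with $p\in H_0$. Let $p'q'$ be the side through which $\ell_1$ leaves towards $xF$, with $p'\in H_1$.

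The line $\ell_{-1}$ meets $\ell_0$ in $x^{-1}F\neq F$. By Lemma \ref{lem forest}, it misses every other line through $F$. In particular $H_{-1}$ and $H_1$ do not cross, and looking at the orbit of $o$ we get $H_{-1}\cap H_1=\emptyset$. So $F$ lies outside $H_{-1}$, and
\begin{equation}\label{eq sectors}
H_{-1}\text{ lies in the union of the sectors of $p$ and $q$.}
\end{equation}
As $o\in H_{-1}\cap H_0$, the vertex $o$ lies in the sector of $p$, and hence $p,q\notin H_1$. Symmetrically, $x^2o$ lies in the sector of $p'$, and $p',q'\notin H_0$. The vertices of $F$ outside $H_0\cup H_1$ therefore form an arc from $q$ to $q'$, and the path $p\,q\cdots q'p'$ along this arc has length at most $2g$.

\begin{lem}\label{lem concat}
Let $y$ lie in the sector of $p$. The concatenation of a geodesic from $y$ to $p$, an arc of $\partial F$ from $p$ to $p'$ of length at most $2g$, and a geodesic from $p'$ to $x^2o$ is a geodesic.
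\end{lem}
\begin{proof}
A line through $F$ can cross only the middle part, and does so at most once. Any other line misses the middle part. The first part lies in $H_0\setminus H_1$ and the last in $H_1\setminus H_0$. So a line crossing both would meet $\ell_0$ and $\ell_1$, and would pass through $F$ by Lemma \ref{lem forest}. Hence no line is crossed twice.
\end{proof}

\begin{prop}\label{prop corner}
If $p$ and $p'$ are not opposite vertices of $F$, then for $k\geq2$ every $k$-geodesic passes through $q,xq,\dots,x^{k-2}q$ in this order.
\end{prop}
\begin{proof}
\emph{Step 1. Every $2$-geodesic passes through $q$.} By Lemma \ref{lem concat}, some $2$-geodesic passes through $q$ along two sides of $F$. If another one avoids $q$, then subpaths of the two bound a disc, with $q$ interior to one subpath. By Lemma \ref{lem thin}, all vertices of the disc lie on these geodesics, so at most four edges at $q$ lie in the disc. As $\delta\geq8$, the disc must contain $F$. Then all vertices of $F$ lie on $2$-geodesics, and by convexity every line through $F$ separates $o$ from $x^2o$. So $p$ and $p'$ are opposite, a contradiction.

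\emph{Step 2. $q\in M$.} Otherwise $q$ lies in the outer half-space $K$ of a peripheral line $\lambda$, and $\lambda\neq\ell_{-1},\ell_0,\ell_1$. Since each line carries two walls, Proposition \ref{prop two} shows that $K$ contains none of $H_{-1},H_0,H_1$. Nor does $K$ contain their complements, because $A(K,o)$ is finite. If $\lambda$ missed $\ell_0$, then all faces along $\ell_0$ would lie in $K$, and $K$ would contain $H_0$ or its complement. So $\lambda$ meets $\ell_0$, and likewise $\ell_1$. Thus $\lambda$ passes through $F$, and $K$ contains the sectors of $p$ and $q$. By Eq.~(\ref{eq sectors}), $K\supset H_{-1}$, a contradiction.

\emph{Step 3. $M_n=\{q\}$, where $n=h(q)$.} Otherwise, for large $N$, there are geodesics from $x^{-N}q$ to $x^Nq$ through each of the two vertices of $M_n$. As in Step 1, we get a disc all of whose vertices lie on these geodesics, and hence in $M$. Turning around $q$ in this disc, we find a face $E$ of the disc with sides $yq$ and $qy'$, where $y\in M_{n-1}$ and $y'\in M_{n+1}$. The lines $\lambda,\lambda'$ crossing these two sides are distinct and transverse.

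If $x^{-1}q$ were on the positive side of $\lambda$, then $x\lambda$ would also cross $yq$, which is impossible. So $\lambda$ separates $x^{-1}q$ from $q$. These vertices lie on the faces $x^{-1}F$ and $F$ of $\ell_0$, so $\lambda$ meets $\ell_0$. Similarly, $\lambda'$ meets $\ell_1$. The face $E$ is not on $\ell_0\cup\ell_1$, since its vertices lie in $M$. In the tree $\ell_0\cup\ell_1\cup\lambda\cup\lambda'$, both $\lambda$ and $\lambda'$ contain the arc from $E$ to $\ell_0\cup\ell_1$. So they share an edge, a contradiction.

\emph{Step 4.} We show by induction on $k\geq2$ that every $k$-geodesic is in $M$ from time $n$ to time $n+(k-2)\tau$. By Step 3, this proves the proposition. The case $k=2$ is Steps 1 and 2. For $k\geq3$, Lemma \ref{lem long} gives a subpath in $M$, during some time interval $[i,i+\tau]$, whose deletion leaves a $(k-1)$-geodesic. By the induction hypothesis, the $k$-geodesic is in $M$ at the times $\min\{i,n\}$ and $\max\{i,n+(k-3)\tau\}+\tau$. By convexity it is in $M$ between them.
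\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{main minimal}(2)}]
``$\Leftarrow$''. By Theorem \ref{thm precise}, Lemma \ref{lem criterion} and Proposition \ref{prop corner}, we only need to exclude the case where $r=2$ and $p,p'$ are opposite. In that case, let $p''\neq q'$ be the other neighbour of $p'$ on $F$. The side $p'p''$ is opposite to $pq$, so it enters $H_0$, while $q'p'$ enters $H_1=xH_0$. Their labels lie in one cycle of $\theta$, and so do the inverses of these labels. One of these two pairs consists of consecutive letters of the relator, contrary to the hypothesis.

``$\Rightarrow$''. Suppose two consecutive letters lie in one cycle. We construct an element and an order for which $k_0=2$ fails.

Let $q'p'$ and $p'p''$ be the corresponding sides of a face $F$. They enter half-spaces $H_1$ and $H_0$, with lines $\ell_1$ and $\ell_0$. Direct these lines so that they leave $F$ through $q'p'$ and $p'p''$, respectively. Then $\ell_0$ enters $F$ through a side $pq$ with $p$ opposite to $p'$. We have $p,q\notin H_1$ and $p',q'\notin H_0$.

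Choose $x$ with $xH_0=H_1$. Since $x$ preserves orientation, it maps $\ell_0$ to $\ell_1$ respecting directions. Composing with a translation of $\ell_0$, we may assume that $x^{-1}F$ precedes $F$ on $\ell_0$. Then $xF$ follows $F$ on $\ell_1$. So $x^{-1}F$ lies outside $H_1$, and $xF$ lies outside $H_0$. Since $H_0$ crosses $H_1$, the line $\ell_0$ is peripheral. By Lemma \ref{lem translates}, the lines $x^{-1}\ell_0$ and $\ell_1$ are disjoint. The first lies outside $H_1$ and the second outside $x^{-1}H_0$, so $x^{-1}H_0\cap xH_0=\emptyset$. Thus no $A(H_0,v)$ is cofinite, and $H_0$ is outer.

Translate the configuration, and conjugate $x$ accordingly, so that $o=x^{-1}p''$. Since $p''\in H_0\cap H_1$, we have $A(H_0,o)=\{0,1\}$. We are now in the situation of Subsection \ref{subsect setup}.

Consider an edge leaving $H_0$ from a vertex $y$. Let $yy^+$ be the next edge of the bank of $\ell_0$ in $H_0$, in the direction of $\ell_0$. The leaving edge immediately follows $yy^+$ around $y$, in a sense of rotation which does not depend on $y$. The outgoing labels have the same cyclic order at all vertices. Order $\gs^\pm$ increasingly along this rotation, starting with a letter which labels no edge leaving $H_0$. Then the label of $yy^+$ is always smaller than that of the leaving edge.

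Suppose that $\gamma_2$ meets $M$ for this order. Then $\gamma_2$ leaves $H_0$, from some vertex $y$, along an edge outside $H_1$. This edge is $pq$ or precedes $pq$ on $\ell_0$, so $y$ lies in the sector of $p$. Follow the bank from $y$ through $p$ to $p''$, go to $p'$, and continue along a geodesic to $x^2o$. By Lemma \ref{lem concat}, this path is a geodesic. It starts with $yy^+$, contradicting the normality of $\gamma_2$. So $\gamma_2$ misses $M$, and $k_0=2$ fails by Lemma \ref{lem criterion}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main nf}(3)}]
For the symmetric presentation, $\theta$ is the identity. For the canonical one, $s_i^{-1}=s_{i\pm2}$, so $\theta$ preserves the parity of the index. In both cases Theorem \ref{main minimal}(2) applies.
\end{proof}

\section{Examples and optimality}\label{sect examples}

The following examples exist in every genus $g\geq2$. They prove the last sentences of Theorem \ref{main nf} and Theorem \ref{main length}. Note first that a generator has $\tau=1$ and $(\eps_2,\eps_3)=(0,0)$.

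\begin{exam}[The canonical presentation]\label{ex canonical}
Let $v_i=s_1\cdots s_i$ be the vertices of a face, and let $y=a_1a_2a_1^{-1}$. Then $yv_0=v_3$ and $yv_1=v_2$. Let $H$ be the half-space containing $v_0$ but not $v_1$. On this face, $H$ contains exactly $v_{2g+1},\dots,v_{4g}$, and $yH$ contains exactly $v_3,\dots,v_{2g+2}$. So $H$ crosses $yH$, and its line is peripheral for $y$. Since $d(v_1,yv_1)=1=\tau(y)$, the outer half-space is $H$. As $v_{2g+1}\in H\cap yH$, the element
$$x=v_{2g+1}^{-1}\,y\,v_{2g+1}=z^{-1}a_2z,\qquad z=s_3\cdots s_{2g+1},$$
has $(\eps_2,\eps_3)=(2,2)$. That is,
$$\tau(x)=1,\qquad |x^2|-|x|=3.$$
For $g=2$ we have $z=a_1^{-1}a_2^{-1}a_3$. Both formulae in Eq.~(\ref{eq free}) fail for $x$, and hence so does Eq.~(\ref{eq nf}) with $k_0=1$.
\end{exam}

\begin{exam}[A minimal presentation which needs $k_0=3$]
Cut the polygon of the symmetric presentation along the diagonal $a=c_1c_2$, and reglue it along $c_1$. This gives a minimal geometric presentation with relator
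$$a\,c_3\cdots c_{2g}\,c_2\,a^{-1}c_2^{-1}c_3^{-1}\cdots c_{2g}^{-1}.$$
Here $s_2=c_3$, $s_3=c_4$ and $\theta(s_3)=s_{2g+3}^{-1}=s_2$. By Theorem \ref{main minimal}(2), $k_0=2$ fails for some element and some order.
\end{exam}

\begin{exam}[A geometric presentation which needs $k_0=4$]
Write $a=a_1$ and $b=a_2$, and add the diagonal $c=[a,b]$ to the canonical polygon. We obtain the geometric presentation
$$\Big\langle a,b,c,a_3,\dots,a_{2g}\ \Big|\ aba^{-1}b^{-1}c^{-1},\ \ c\prod_{i=2}^g[a_{2i-1},a_{2i}]\Big\rangle.$$
Let $x=bc$ and $u=c^{-1}$. Then $u^{-1}xu=cb=aba^{-1}$, so $\tau(x)=1$. The path $x^ju,\ x^j,\ x^{j+1}u$ is labelled $cb$ and lies on a pentagon $F_j$. Consecutive pentagons share an edge labelled $a$.

Take the wall crossing both $a$-edges of $F_1$, and let $H$ be its half-space containing the vertex $x$. In $F_1$, the arc in $H$ has length $2$ and the other arc has length $1$. Since bends alternate, the arcs in $H$ of $F_0$ and $F_2$ have length $1$. So on the path
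$$u,\quad 1,\quad xu,\quad x,\quad x^2u,\quad x^2,\quad x^3u,$$
the five middle vertices lie in $H$ and the two ends do not. By Lemmas \ref{lem types} and \ref{lem translates}, $H$ is outer, $\#A(H,u)=2$ and $\#A(H,o)=3$. It follows that $|bc|=|cb|=2$, and that $bc$ has $(\eps_2,\eps_3)=(1,2)$:
$$|x^k|=2,\ 4,\ 6,\ 7,\ 8,\ \dots\qquad(k=1,2,3,\dots).$$
The element $cb$ has $\eps_2\geq1$ and $|(cb)^k|\leq k+2$, so its pair is $(1,1)$.

Now take an order in which $b$ is the smallest letter and $c$ the second smallest. Both $\overline{bcbcbc}$ and $\overline{babba^{-1}c}$ are shortest words for $x^3$. A shortest word smaller than the first would begin with $\overline{bb}$, $\overline{bcbb}$ or $\overline{bcbcbb}$. The last does not represent $x^3$. The other two are excluded by Corollary \ref{cor two}, because each of the triples $\{bb,bc,ba\}$ and $\{bcbb,bcbc,babb\}$ consists of distinct elements, as one sees in homology. Hence $\nf(x^3)=\overline{bcbcbc}$. Every vertex of this path is moved a distance $2>\tau(x)$ by $x$. So $\gamma_3$ misses $M$, and $k_0=3$ fails by Lemma \ref{lem criterion}.
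\end{exam}

\begin{thebibliography}{WZZ25}

\bibitem[BP06]{BP06} O. Baues and N. Peyerimhoff, \emph{Geodesics in non-positively curved plane tessellations}, Adv. Geom. 6 (2006).

\bibitem[CDG97]{CDG97} V. Chepoi, M. Deza and V. Grishukhin, \emph{Clin d'oeil on $L_1$-embeddable planar graphs}, Discrete Appl. Math. 80 (1997).

\bibitem[CDV06]{CDV06} V. Chepoi, F. Dragan and Y. Vax\`es, \emph{Distance and routing labeling schemes for non-positively curved plane graphs}, J. Algorithms 61 (2006).

\bibitem[Er19]{Er19} V. Erlandsson, \emph{A remark on the word length in surface groups}, Trans. Amer. Math. Soc. 372 (2019); arXiv:1608.07436.

\bibitem[Ha07]{Ha07} F. Haglund, \emph{Isometries of CAT(0) cube complexes are semi-simple}, arXiv:0705.3386.

\bibitem[He32]{He32} G. A. Hedlund, \emph{Geodesics on a two-dimensional Riemannian manifold with periodic coefficients}, Ann. of Math. 33 (1932).

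\bibitem[Ka97]{Ka97} I. Kapovich, \emph{Small cancellation groups and translation numbers}, Trans. Amer. Math. Soc. 349 (1997); arXiv:math/9611203.

\bibitem[KS16]{KS16} A. Kar and M. Sageev, \emph{Ping pong on CAT(0) cube complexes}, Comment. Math. Helv. 91 (2016).

\bibitem[Ke11]{Ke11} M. Keller, \emph{Curvature, geometry and spectral properties of planar graphs}, arXiv:1101.2970.

\bibitem[WZ26]{WZ26} K. Wang and Q. Zhang, \emph{An explicit bound for the conjugator length function of a surface group}, arXiv:2603.16234.

\bibitem[WZZ25]{WZZ25} K. Wang, Q. Zhang and X. Zhao, \emph{Word length formulae, normal forms, conjugation and root-finding algorithms in surface groups}, arXiv:2511.12862.

\end{thebibliography}

\end{document}
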